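\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cl}[1]{\mathrm{cl}(#1)}
\newcommand{\inn}[1]{\mathrm{int}(#1)}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On universal sampling and interpolation by model sets}
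\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple model sets, whose window is a real interval, are known to be universal sets of stable sampling and stable interpolation. We remove the restrictions on the window and on the internal group. In a complete cut-and-project scheme with non-compact physical group, all regular model sets are universal if and only if the lattice is irreducible. This classifies the universal regular model sets in $\R^d$. Irreducibility holds for almost every Euclidean lattice. For irreducible schemes we also prove completeness of exponentials on arbitrary spectra of finite measure. The main tool is a zero estimate for entire functions vanishing on thin model sets.
\end{abstract}

\subjclass[2020]{43A25 (primary); 42C15, 52C23, 32A15 (secondary)}
\keywords{universal sampling, interpolation, model set, zero estimate}
\maketitle

\section{Background and plan of the article}

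Landau's density conditions are necessary for stable sampling and stable interpolation of band-limited functions. For disconnected spectra they are usually far from sufficient. We ask for which model sets they are sufficient, for all spectra at once.

\subsection{Function spaces}

All groups are second countable locally compact abelian (LCA) groups, written additively. Haar measures are denoted by $\theta$, and those on dual groups are normalised by Plancherel's theorem. We write $\widehat f(\chi)=\int f\overline\chi\dd\theta$ and $\widecheck f(\chi)=\int f\chi\dd\theta$. For measurable $K\subset\hG$ of finite measure let
\[
\PW_K=\{f\in L^2(G):\widehat f=0\text{ a.e.\ on }K^c\},
\]
regarded as a space of continuous functions. For relatively compact $K$, let $\CS_K$ consist of the continuous $f\in L^1(G)$ with $\widehat f=0$ everywhere on $K^c$. Note that $\CS_K\cdot\CS_{K'}\subset\CS_{K+K'}$ and $\PW_K\cdot\PW_{K'}\subset\CS_{K+K'}$.

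Let $\Lambda\subset G$ be uniformly discrete and let $K$ be relatively compact. Then restriction $\PW_K\to\ell^2(\Lambda)$ is bounded \cite[Lem.~2]{GKS}. The set $\Lambda$ is \emph{stable sampling} for $\PW_K$ if this map is bounded below, and \emph{stable interpolating} if it is onto. A set on which no nonzero function of a given space vanishes is a \emph{set of uniqueness} for that space.

\subsection{Model sets near the critical density}

A \emph{bare scheme} $(G,H,\cL)$ consists of two groups and a lattice $\cL\subset G\times H$. It is a \emph{cut-and-project scheme} if $\cL$ projects injectively to $G$ and densely to $H$. It is \emph{complete} if both projections are injective and have dense range. We always normalise $\theta$ on $H$ so that $\cL$ has density one. A window $W\subset H$ defines
\[
\Lambda_W=\pi_G(\cL\cap(G\times W)).
\]
In a cut-and-project scheme, $\Lambda_W$ is a \emph{regular model set} if $W$ is relatively compact, has nonempty interior and has a boundary of measure zero. Its density is then $\theta(W)$.

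For relatively compact $W\subset H$ and relatively compact measurable $K\subset\hG$, consider the implications
\begin{align}
\theta(\cl K)<\theta(\inn W)&\ \Longrightarrow\ \Lambda_W\text{ is stable sampling for }\PW_K,\tag{S}\\
\theta(\cl W)<\theta(\inn K)&\ \Longrightarrow\ \Lambda_W\text{ is stable interpolating for }\PW_K.\tag{I}
\end{align}
A regular model set is \emph{universal} if (S) and (I) hold for all $K$. Point sets with these properties were first constructed by Olevskii and Ulanovskii \cite{OU}. The following result is due to Matei and Meyer \cite{MM10} in Euclidean space. It was extended to LCA groups by Agora, Antezana, Cabrelli and Matei \cite{AACM} and by Richard and Schumacher \cite[Thm.~1.9]{RS}.

\begin{fact}[Simple model sets]\label{fact:simple}
If $(G,\R,\cL)$ is complete and $W\subset\R$ is a bounded interval of positive length, then $\Lambda_W$ is universal.\qed
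\end{fact}

An analogue for $G=\Z$ and arcs in $H=\T$ is in \cite{MM09}. The proofs pass to the dual scheme and apply Beurling's theorem on the line, which confines them to intervals. We know of no earlier result that covers a general union of two intervals, or a disc.

\subsection{The main results}

\begin{defi}[Irreducible scheme]\label{def:irr}
Let $(G,H,\cL)$ be a bare scheme. A closed subgroup $A=G_0\times H_0$, where $G_0\subset G$ and $H_0\subset H$, is a \emph{rational product} if $A/(\cL\cap A)$ is compact. The scheme is \emph{irreducible} if every rational product $A$ satisfies $\cL\cap A=\{0\}$ or $\cL+A=G\times H$.
\end{defi}

\begin{theorem}[Stable sampling and stable interpolation for arbitrary windows]\label{thm:main}
Let $(G,H,\cL)$ be a complete scheme with $G$ non-compact. The following are equivalent.
\begin{enumerate}
\item[(a)] The scheme is irreducible.
\item[(b)] Implication \textup{(S)} holds for all $W$ and $K$.
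\item[(c)] Implication \textup{(I)} holds for all $W$ and $K$.
\end{enumerate}
\end{theorem}

By inner and outer approximation of windows, (b) and (c) say that every regular model set of the scheme is universal. In Euclidean physical space a single model set already decides the matter.

\begin{cor}[Universal model sets in $\R^d$]\label{cor:Rd}
Let $\Lambda$ be a regular model set in a cut-and-project scheme $(\R^d,H,\cL)$, where $d\ge1$. If the scheme is irreducible, then $\Lambda$ is universal. Otherwise stable sampling fails for some compact spectra of arbitrarily small measure, and stable interpolation fails for some compact spectra whose interior has arbitrarily large measure.
\end{cor}

\begin{remark}\label{rem:ex}
The criteria below are verified in Section~\ref{sec:ex}.
\begin{enumerate}
\item[(i)] Let $d,n\ge1$. A scheme $(\R^d,\R^n,\cL)$ is irreducible if and only if no proper nonzero linear subspace of the form $G_0\times H_0$ is spanned by lattice vectors. This holds for almost every lattice, and for every complete scheme with $d=1$ or $n=1$. It fails for the Ammann--Beenker scheme.
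\item[(ii)] Let $\tau:\Z^d\to\T^n$ be a homomorphism, where $d,n\ge 1$. Its graph is irreducible if and only if $\tau(v)$ generates a dense subgroup for each $v\ne0$. For example, if $1,\alpha_1,\dots,\alpha_n$ are rationally independent, then $\{m\in\Z:m\alpha\in W\}$ is universal for every Riemann measurable $W\subset\T^n$ of positive measure.
\item[(iii)] A complete scheme $(G,\R,\cL)$ is irreducible if and only if no nonzero point of $\pi_G(\cL)$ lies in a compact subgroup of $G$. In that case Theorem~\ref{thm:main} extends Fact~\ref{fact:simple} to all windows. In the remaining case it shows that no such extension exists.
\end{enumerate}
\end{remark}

The closure of $K$ cannot be dropped from (S), see \cite{OU}, and stability at the critical density involves arithmetic conditions \cite{KL,GL}. Both restrictions disappear if one asks only for uniqueness.

\begin{theorem}[Measurable windows and spectra]\label{thm:meas}
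Let $(G,H,\cL)$ be complete and irreducible with $G$ non-compact. Let $W\subset H$ and $K\subset\hG$ be Borel sets, not necessarily relatively compact, with $\theta(K)<\infty$.
\begin{enumerate}
\item[(i)] If $\theta(K)\le\theta(W)$, then $\Lambda_{W+y}$ is a set of uniqueness for $\PW_K$ for almost every $y\in H$.
\item[(ii)] If $\theta(K)<\theta(\inn W)$, and if $g\in L^1(K)$ satisfies $\widecheck g=0$ on $\Lambda_W$, then $g=0$. Hence the exponentials with frequencies in $\Lambda_W$ are complete in $L^p(K)$ for $1\le p<\infty$.
\end{enumerate}
\end{theorem}

Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} recently proved (ii) for two families of model sets with interval windows, in $\R$ and in $\Z$. They also give higher-dimensional versions. We do not determine which spectra are sampled in a reducible scheme, and our proofs give no explicit sampling constants.

\subsection{Outline of the article}

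Section~\ref{sec:pre} collects known facts and basic properties of irreducibility. Section~\ref{sec:loc} reduces stable sampling to uniqueness by a variant of Beurling's method of weak limits \cite{Beu}. Section~\ref{sec:sep} shows that the points of a thin dual model set can be separated by functions of small bandwidth. It adapts two ideas from transcendence theory: the zero estimates of Masser--W\"ustholz and Philippon \cite{MW,Phi}, whose relation to interpolation is studied in \cite{FN}, and Bombieri's use of singular weights \cite{Bom}. Section~\ref{sec:suff} derives (S) from this separation property. Section~\ref{sec:nec} treats reducible schemes and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:Rd}. Section~\ref{sec:meas} proves Theorem~\ref{thm:meas} using Murray--von Neumann dimension.

\section{Model sets and irreducible schemes}\label{sec:pre}

\subsection{The dual scheme}

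Let $\cL_0\subset\hG\times\hH$ be the annihilator of $\cL$. It is a lattice of density one. We call $(\hH,\hG,\cL_0)$ the \emph{dual scheme} and denote its projection sets by
\[
\Sigma_Y=\pi_{\hH}(\cL_0\cap(Y\times\hH))\qquad(Y\subset\hG).
\]
Injectivity and denseness of the projections are dual properties, so the dual of a complete scheme is complete. In a complete scheme, $G$ is compact if and only if $H$ is discrete. Indeed, if $G$ is compact, then $\pi_H(\cL)$ is discrete and dense. If $H$ is discrete, then the trivial group $\cL\cap(G\times\{0\})$ is cocompact in $G$. Hence $G$ is non-compact if and only if $\hH$ is.

\begin{fact}[Densities; {\cite{Lan,GKS}, \cite[Sec.~2.1, Facts~1.7, 6.2]{RS}}]\label{fact:landau}
A set of stable sampling for $\PW_K$ has lower Banach density at least $\theta(K)$. A set of stable interpolation has upper Banach density at most $\theta(K)$. If $W$ is relatively compact, then $\Lambda_W$ is uniformly discrete. If moreover $\pi_H(\cL)$ is dense, then $\Lambda_W$ has upper Banach density at most $\theta(\cl W)$, and it is relatively dense whenever $\inn W\neq\varnothing$.\qed
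\end{fact}

\begin{fact}[Poisson summation; {\cite[Lem.~2.7]{RS}}]\label{fact:psf}
Let $K\subset\hG$ and $W\subset H$ be relatively compact. For $f\in\CS_K$ on $G$ and $P\in\CS_W$ on $\hH$ we have
\[
\sum_{(x,y)\in\cL}f(x)\widehat P(y)=\sum_{(\chi,\eta)\in\cL_0}\widecheck f(\chi)P(\eta).
\]
\end{fact}

\begin{fact}[Duality; {\cite[Thm.~7.1]{RS}}]\label{fact:dual}
Let the scheme be complete, and let $W\subset H$ and $K\subset\hG$ be compact.
\begin{enumerate}
\item[(i)] If $\Sigma_K$ is stable sampling for $\PW_{W'}$, where $W'$ is a compact neighborhood of $W$, then $\Lambda_W$ is stable interpolating for $\PW_K$.
\item[(ii)] If $\Lambda_W$ is stable interpolating for $\PW_K$, then $\Sigma_K$ is a set of uniqueness for $\CS_W$.\qed
\end{enumerate}
\end{fact}

\subsection{Irreducibility}

Let $A$ be a rational product. Then $\cL+A$ is closed and $(\cL+A)/A$ is discrete. The dual group of the latter is $A^\perp/(\cL_0\cap A^\perp)$, so $A^\perp$ is a rational product for $\cL_0$. Since $(\cL+A)^\perp=\cL_0\cap A^\perp$, the alternative in Definition~\ref{def:irr} reads: $\cL\cap A=\{0\}$ or $\cL_0\cap A^\perp=\{0\}$. Therefore \emph{a scheme is irreducible if and only if its dual is}.

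\begin{lemma}\label{lem:complete}
An irreducible bare scheme with $\{0\}\ne\cL\ne G\times H$ is complete.
\end{lemma}

\begin{proof}
The group $A=\cL\cap(G\times\{0\})$ is a rational product with $\cL+A=\cL$. Hence $A=\{0\}$, and likewise $\cL\cap(\{0\}\times H)=\{0\}$. The same argument applies to the dual scheme and gives denseness of both projections.
\end{proof}

\begin{lemma}\label{lem:subgroup}
Let the scheme be irreducible and let $S\subset\hH$ be a closed non-compact subgroup. Suppose that $\Sigma_Q\cap(S+O)\subset S$ for some open zero neighborhoods $Q\subset\hG$ and $O\subset\hH$. Then $\Sigma_Q+S$ is dense in $\hH$.
\end{lemma}

\begin{proof}
Let $D$ be the closure of $\cL_0+(\{0\}\times S)$. Put $S_1=\{\chi:(\chi,0)\in D\}$ and $A=S_1\times S\subset D$. By assumption, each point of $\cL_0+(\{0\}\times S)$ in $Q\times O$ has its second coordinate in $S$. The same then holds for $D$, so $D\cap(Q\times O)\subset A$. Thus $A$ is open in $D$. The open dense subgroup $\cL_0+A$ of $D$ equals $D$, and $A/(\cL_0\cap A)\cong D/\cL_0$ is compact. So $A$ is a rational product. It is not compact, hence $\cL_0\cap A\ne\{0\}$. Irreducibility gives $D=\hG\times\hH$, which implies the claim.
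\end{proof}

\subsection{Examples}\label{sec:ex}

We verify Remark~\ref{rem:ex}.

(i) A proper nonzero product subspace spanned by lattice vectors violates Definition~\ref{def:irr}. Suppose there is none, and let $A=G_0\times H_0$ be a rational product with $\cL\cap A\ne\{0\}$. The linear span of $A$ is spanned by $\cL\cap A$, so it is the whole space. Hence $\cL\cap A$ has finite index in $\cL$. If $G_0\ne\R^d$, some nonzero linear form $\xi$ is integral on $G_0$. Then $(\xi,0)$ is rational on $\cL$, so $\ker\xi\times\R^n$ is spanned by lattice vectors, a contradiction. Thus $G_0=\R^d$, and similarly $H_0=\R^n$.

For each proper nonzero rational subspace $E$, the $g\in\mathrm{GL}_{d+n}(\R)$ for which $gE$ is a product form a proper algebraic subset. So almost every lattice $g\Z^{d+n}$ is irreducible. If $d=1$, a forbidden subspace has the form $\{0\}\times H_0$ or $\R\times H_0$. The first contradicts injectivity of $\pi_G|_\cL$, and the second contradicts denseness of $\pi_H(\cL)$. The case $n=1$ is symmetric. In the Ammann--Beenker lattice $\Z[e^{\pi i/4}]\subset\C\times\C$, the subring $\Z[\sqrt2]$ spans $\R\times\R$.

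(ii) If $\tau(v)$ generates a proper closed subgroup $H_0$ for some $v\neq0$, then $\Z v\times H_0$ violates Definition~\ref{def:irr}. Otherwise $\cL\cap A\neq\{0\}$ forces $H_0=\T^n$, and then $\cL+A=\Z^d\times\T^n$.

(iii) A rational product with $H_0=\{0\}$ or $H_0=\R$ satisfies the required alternative by completeness. If $H_0$ is infinite cyclic, then $\cL\cap A$ is generated by one nonzero point $(m,m^*)$, and cocompactness forces $G_0$ to be compact. Conversely, if $(m,m^*)\in\cL$ is nonzero and $m$ lies in a compact subgroup $G_0$, then $G_0\times\Z m^*$ violates Definition~\ref{def:irr}.

\section{From stable sampling to uniqueness}\label{sec:loc}

In this section the scheme is complete.

\begin{lemma}\label{lem:loc}
Let $W$ and $K$ be relatively compact, and suppose that $\Lambda_W$ is not stable sampling for $\PW_K$. Let $W'\subset\inn W$ be compact and let $K'$ be a relatively compact neighborhood of $\cl K$. Then some nonzero $f\in\CS_{K'}$ vanishes on $\Lambda_{W'}$.
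\end{lemma}

\begin{proof}
Choose compact zero neighborhoods $Q$ and $O$ with $\cl K+Q+Q\subset K'$ and $W'+O\subset W$. Take $\varphi\in\PW_Q$ with $\|\varphi\|_2=1$ and $\varphi(0)\ne0$. Take $f_j\in\PW_K$ with $\|f_j\|_2=1$ and $\sum_{\lambda\in\Lambda_W}|f_j(\lambda)|^2\le1/j$. Put $f_{j,x}=f_j\cdot\varphi(\cdot-x)$. Then
\[
\int_G\Bigl(\|f_{j,x}\|_2^2+j\sum_{\lambda\in\Lambda_W}|f_{j,x}(\lambda)|^2\Bigr)\dd x\le2<\int_G3|f_j(x)|^2\dd x .
\]
Hence at some point $x_j$ the left integrand is smaller than the right one.

As $\Lambda_O$ is relatively dense, we can write $x_j=t_j+b_j$ with $t_j\in\Lambda_O$ and $b_j$ in a fixed compact set. Note that $\Lambda_{W'}+t_j\subset\Lambda_W$. The functions $g_j=f_{j,x_j}(\cdot+t_j)/f_j(x_j)$ lie in $\PW_{\cl K+Q}$ and satisfy
\[
\|g_j\|_2^2\le3,\qquad g_j(b_j)=\varphi(0),\qquad |g_j|^2\le3/j\ \text{ on }\Lambda_{W'}.
\]
They are equicontinuous. Along a subsequence, $b_j\to b$, and $g_j\to g$ weakly and locally uniformly. Then $f=g\cdot\varphi(\cdot-b)$ has the required properties, since $f(b)=\varphi(0)^2$.
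\end{proof}

By Lemma~\ref{lem:loc} and regularity of Haar measure, condition (b) of Theorem~\ref{thm:main} is equivalent to the following statement.
\begin{enumerate}
\item[(b$'$)] If $K$ is compact, $W$ is open and relatively compact, and $\theta(K)<\theta(W)$, then $\Lambda_W$ is a set of uniqueness for $\CS_K$.
\end{enumerate}
Lemma~\ref{lem:loc} also supplies auxiliary functions on $\hH$.

\begin{lemma}\label{lem:aux}
Let $Y\subset\hG$ and $U\subset H$ be relatively compact, with $U$ open and $\theta(\cl Y)<\theta(U)$. Then some nonzero $P\in\CS_U$ vanishes on $\Sigma_Y$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $Y'$ of $\cl Y$ and a compact $U'\subset U$ with $\theta(Y')<\theta(U')$. By Fact~\ref{fact:landau}, the set $\Sigma_{Y'}$ is not stable sampling for $\PW_{U'}$. Apply Lemma~\ref{lem:loc} to the dual scheme.
\end{proof}

\section{Separation in thin model sets}\label{sec:sep}

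Fix an invariant metric on $\hG$ whose small balls are relatively compact. Let $Q_r$ be the open ball of radius $r$ around $0$. This section is devoted to the following result.

\begin{prop}[Separation]\label{prop:sep}
Let $(G,H,\cL)$ be complete and irreducible with $G$ non-compact. Let $N\subset\hG$ be compact with $\theta(N)=0$, and let $U\subset H$ be a relatively compact zero neighborhood. Then there is an open set $C\supset N$ with the following property. For every $\xi\in C$ there is $F\in\CS_U$ such that $F(0)=1$ and
\[
F(\eta)=0\qquad\text{for all }(\chi,\eta)\in\cL_0\setminus\{0\}\text{ with }\chi\in C-\xi .
\]
\end{prop}

We may assume $N\ne\varnothing$.

\subsection{Counting isolated zeros}

B\'ezout's inequality fails for general entire functions \cite{CS}. We need a version for uniformly isolated zeros. It rests on two standard properties of the Monge--Amp\`ere measure of continuous plurisubharmonic functions, see \cite[Ch.~3]{Kli}.

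The \emph{comparison principle} says that if $\psi\ge v$ on the boundary of a ball, then inside that ball $\int_{\{\psi<v\}}(dd^cv)^n\le\int_{\{\psi<v\}}(dd^c\psi)^n$. The \emph{Chern--Levine--Nirenberg inequality} says that $\int_{|z|\le2R}(dd^c\psi)^n\le c\sup_{|z|\le3R}|\psi|^n$. By scaling, the constant $c$ depends only on $n$.

\begin{lemma}\label{lem:count}
Let $\mathcal F$ be a family of entire functions on $\C^n$ with $|F(z)|\le e^{\pi|\im z|}$, and put $\Phi=\sup_{F\in\mathcal F}|F|$. Let $h,\kappa>0$ and $0<\rho\le1$. Let $\Pi$ be a set of zeros of $\Phi$ in the tube $|\im z|\le h$, with mutual distances greater than $2\rho$. Assume that $\Phi(z)\ge\kappa$ whenever $|z-p|=\rho$ for some $p\in\Pi$. Then
\[
\card\{p\in\Pi:|p|\le R\}\le c_n(R+t)^n\qquad(R\ge1),
\]
where $t=\pi(h+1)+4+2|\log\kappa|$ and $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
The family $\mathcal F$ is locally equicontinuous. So $\psi=\max(\log\Phi,-t)$ is continuous and plurisubharmonic, and $|\psi(z)|\le\max(t,\pi|z|)$. Fix $p\in\Pi$. On the ball $|z-p|\le\rho$, the Schwarz lemma gives $\Phi(z)\le e^{\pi(h+1)}|z-p|/\rho$. Consider
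\[
v(z)=\max\Bigl(\frac12\log\frac{|z-p|}\rho+\log\kappa-1,\ 1-t\Bigr).
\]
On the sphere $|z-p|=\rho$ we have $v=\log\kappa-1<\psi$. On the smaller closed ball $D=\{v=1-t\}$ we have
\[
\log\Phi\le\pi(h+1)+4-2t-2\log\kappa\le-t,
\]
so $\psi=-t<v$ there. The measure $(dd^cv)^n$ is carried by $\partial D$, and its total mass $m_n>0$ depends only on $n$. By the comparison principle, $(dd^c\psi)^n$ has mass at least $m_n$ in the ball $|z-p|<\rho$. These balls are disjoint, and the Chern--Levine--Nirenberg inequality finishes the proof.
\end{proof}

\subsection{A zero estimate}\label{sec:zero}

In this subsection the scheme is complete and irreducible, and $H=\R^{n-m}\times\T^m$ with $n\ge1$. We identify $\hH$ with $\R^{n-m}\times\Z^m\subset\C^n$. Fix $\alpha\in(0,1/2)$ so small that the closed ball of radius $(n+1)\alpha$ in $\R^n$ projects injectively into $U$. For $s>0$ define
\[
I(s)=\bigl\{P\text{ entire on }\C^n:|P(z)|\le e^{2\pi\alpha|\im z|},\ P=0\text{ on }\Sigma_{N+Q_s}\bigr\}.
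\]
The common zero set $Z(s)\subset\C^n$ of $I(s)$ is analytic, and it increases with $s$. As $N$ is compact and null, Lemma~\ref{lem:aux} applies for small $s$ to $N+Q_s$ and the image in $H$ of the open ball of radius $\alpha$. Hence $I(s)\neq\{0\}$ for small $s$.

\begin{prop}\label{prop:zero}
The set $Z(s)$ is discrete for all small $s$.
\end{prop}

\begin{proof}
The integer $\dim Z(s)$ is monotone in $s$, so it has a constant value $k$ for small $s$. Assume that $k\ge1$. Fix a small $\delta$ and write $I_i=I(i\delta)$ and $Z_i=Z(i\delta)$ for $i=1,2,3$. Put $\Sigma=\Sigma_{Q_\delta}$. For $\eta\in\Sigma$ and $i=1,2$ we have
\begin{equation}\label{eq:shift}
P\in I_{i+1}\ \Longrightarrow\ P(\cdot\pm\eta)\in I_i,\qquad\text{and hence}\qquad Z_i\pm\eta\subset Z_{i+1}.
\end{equation}
Let $V$ be an irreducible component of $Z_1$ of dimension $k$. It is also a component of $Z_3$. Let $V^\circ$ be the set of points of $V$ that are regular points of $Z_3$. It has full $2k$-dimensional volume in $V$, and $Z_3$ coincides with $V^\circ$ near each point of $V^\circ$. A regular point lies on only one component. Therefore
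\begin{equation}\label{eq:rigid}
V+\tau\subset Z_3\ \text{ and }\ (V+\tau)\cap V^\circ\ne\varnothing\quad\Longrightarrow\quad V+\tau=V .
\end{equation}

\emph{Step 1: the closed group $S=\{\sigma\in\hH:V+\sigma=V\}$ is trivial.}
Fix $v\in V^\circ$. Choose an open zero neighborhood $O\subset\hH$ with $(v+O)\cap Z_3\subset V^\circ$. Suppose that $\eta=\sigma+o$ lies in $\Sigma$, where $\sigma\in S$ and $o\in O$. Then $V+\eta=V+o$ is contained in $Z_3$ by \eqref{eq:shift}, and it contains $v+o$. So $\eta\in S$ by \eqref{eq:rigid}.

If $S$ were non-compact, Lemma~\ref{lem:subgroup} would show that $\Sigma+S$ is dense in $\hH$. Since $V+\Sigma+S\subset Z_2$, every $P\in I_2$ would vanish on $v+\Z^n$. As $\alpha<1/2$, Carlson's theorem in each variable would give $P=0$. This contradicts $I_2\ne\{0\}$. Hence $S$ is compact, and so $S=\{0\}$.

\emph{Step 2: $V$ has large slices.}
Let $T>0$ be arbitrary. By Lelong's inequality, the part of $V$ in a ball of radius $R$ centered on $V$ has volume at least $\pi^kR^{2k}/k!$. By Wirtinger's theorem, this volume is the sum of the volumes of its projections to the coordinate $k$-planes, counted with multiplicity. For both results see \cite[Ch.~3]{Chi}. Critical values of the projections form null sets.

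Thus one projection has volume at least $cR^{2k}$, where $c=c(n)>0$. Its imaginary parts lie in a ball of radius $R$ in $\R^k$. By Fubini's theorem, some slice with fixed imaginary part has $k$-dimensional volume at least $c'R^k$, where $c'=c'(n)>0$. Take $R$ large, and relabel the coordinates so that the projection is $z\mapsto z'=(z_1,\dots,z_k)$. By monotone convergence we obtain $y\in\R^k$ and a compact set $E\subset V^\circ$ such that the projection of $V^\circ$ is locally biholomorphic at each point of $E$, and
\begin{equation}\label{eq:slice}
\int_{\R^k}\card\{v\in E:v'=x+iy\}\dd x>T .
\end{equation}

\emph{Step 3: many isolated zeros.}
For $b\in[0,1)^k$ put
\[
\Pi_b=\{v+\eta:v\in E,\ \eta\in\Sigma,\ v'+\eta'\in b+iy+\Z^k\}\subset Z_2 .
\]
Different pairs $(v,\eta)$ give different points. Indeed, let $v+\eta=\tilde v+\tilde\eta$. Then $V+\tilde\eta-\eta$ lies in $Z_3$ by \eqref{eq:shift} and contains $v$. So $\tilde\eta=\eta$ by \eqref{eq:rigid} and Step~1.

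We apply Lemma~\ref{lem:count} to $\Pi_b$ and the family
\[
\mathcal F=I_2\cup\bigl\{e^{-\pi|y|}\sin\pi(z_j-b_j-iy_j):1\le j\le k\bigr\}.
\]
All these functions vanish on $\Pi_b$ and are bounded by $e^{\pi|\im z|}$. The set $\Pi_b$ lies in the tube of height $h=1+\max_{v\in E}|v|$.

By compactness of $E$ there is $\rho\in(0,1/2)$ such that each $v\in E$ is the only point $z\in Z_3$ with $|z-v|\le2\rho$ and $z'=v'$. Suppose that $p=v+\eta$ and $\tilde p$ belong to $\Pi_b$ and that $|p-\tilde p|\le2\rho$. Then $\tilde p'=p'$ and $\tilde p-\eta\in Z_3$, so $\tilde p=p$. This is the required separation.

Let $\Phi_3=\sup_{P\in I_3}|P|$, which is continuous with zero set $Z_3$. For $p=v+\eta\in\Pi_b$ and $|w|=\rho$, relation \eqref{eq:shift} gives
\[
\Phi(p+w)\ge\max\Bigl(\Phi_3(v+w),\ e^{-\pi|y|}\max_{j\le k}|\sin\pi w_j|\Bigr).
\]
The right-hand side is continuous in $(v,w)$ and does not vanish, by the choice of $\rho$. So it has a lower bound $\kappa>0$ on $E\times\{|w|=\rho\}$. Thus Lemma~\ref{lem:count} applies, with $t$ independent of $b$.

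\emph{Step 4: conclusion.}
The set $\Sigma$ is relatively dense in $\R^n$. So for large $R$ it has at least $\beta R^n$ points of norm at most $R$, where $\beta>0$ does not depend on $T$. By \eqref{eq:slice}, each of them contributes more than $T$ points to $\Pi_b$ on average over $b$. Hence
\[
T\beta R^n\le c_n(R+h+t)^n .
\]
Letting $R\to\infty$ gives $T\beta\le c_n$. This is absurd, as $T$ was arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

\begin{proof}[The case $H=\R^{n-m}\times\T^m$ with $n\ge1$]
Choose $\delta$ such that $I=I(2\delta)$ has a discrete zero set $Z$, and put $C=N+Q_\delta$. Given $\xi\in C$, pick $(\chi_0,\eta_0)\in\cL_0$ with $\chi_0\in\xi+Q_\delta$. Then $\eta_0\in Z$. If $(\chi,\eta)\in\cL_0\setminus\{0\}$ and $\chi\in C-\xi$, then $\chi+\chi_0\in N+Q_{2\delta}$ and $\eta\ne0$. So $\eta+\eta_0\in Z\setminus\{\eta_0\}$. It therefore suffices to separate $\eta_0$ from the rest of $Z$, and then to translate.

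Let $\zeta\in C_c^\infty(\C^n)$ equal $1$ near $\eta_0$, with no other point of $Z$ in its support. By compactness there are $P_1,\dots,P_l\in I$ without a common zero on the support of $\bar\partial\zeta$. The weight $\phi=n\log\sum_j|P_j|^2$ is plurisubharmonic. H\"ormander's theorem \cite[Thm.~4.4.2]{Hor} yields $u$ with $\bar\partial u=\bar\partial\zeta$ and
\[
\int_{\C^n}|u|^2e^{-\phi}(1+|z|^2)^{-2}\le\int_{\C^n}|\bar\partial\zeta|^2e^{-\phi}<\infty .
\]
The function $F_1=\zeta-u$ is entire, so $u$ is continuous. Near each $p\in Z$ we have $e^{-\phi}\ge c|z-p|^{-2n}$, which is not integrable. Hence $u=0$ on $Z$. It follows that $F_1(\eta_0)=1$ and that $F_1=0$ on $Z\setminus\{\eta_0\}$.

The integral estimate and the mean value inequality give $|F_1(z)|\le c(1+|z|)^2e^{2\pi n\alpha|\im z|}$. Multiply $F_1(\cdot+\eta_0)$ by the inverse Fourier transform of a smooth function of integral one supported in the ball of radius $\alpha$. By the Paley--Wiener theorem, the product $F$ is the inverse Fourier transform of a smooth function supported in the closed ball of radius $(n+1)\alpha$. Its restriction to $\hH$ belongs to $\CS_U$ and has the required values.
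\end{proof}

\begin{proof}[The general case]
By the structure theory of LCA groups \cite[\S24]{HR}, there are an open subgroup $H_1\subset H$ and a compact subgroup $H_2\subset H_1$ such that $H'=H_1/H_2\cong\R^{n-m}\times\T^m$, and such that $U$ contains the preimage of a zero neighborhood $U'\subset H'$. The image $\cL'$ of $\cL\cap(G\times H_1)$ is a lattice in $G\times H'$. It is nonzero because $G$ is non-compact.

The scheme $(G,H',\cL')$ is irreducible. Indeed, the preimage $A\subset G\times H_1$ of a rational product $A'$ is a rational product for $\cL$, since $H_2$ is compact. If $\cL\cap A=\{0\}$, then $\cL'\cap A'=\{0\}$. If $\cL+A=G\times H$, then $\cL'+A'=G\times H'$.

If $n\ge1$, this scheme is complete by Lemma~\ref{lem:complete}. The previous case then provides $C$ and, for each $\xi\in C$, a function $F'\in\CS_{U'}$. If $n=0$, then $\cL'$ is itself a rational product, so $\cL'=G\times H'$. Its annihilator is trivial, and we take $F'=1$ with any $C$.

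Define $F(\eta)=F'(\eta|_{H_1})$ if $\eta$ is trivial on $H_2$, and $F(\eta)=0$ otherwise. Then $\widehat F$ is a multiple of the lift of $\widehat{F'}$ to $H_1$, extended by zero. So $F\in\CS_U$ and $F(0)=1$. Let $(\chi,\eta)\in\cL_0\setminus\{0\}$ with $\chi\in C-\xi$ and $\eta$ trivial on $H_2$. Then $(\chi,\eta|_{H_1})$ annihilates $\cL'$, and $\chi\ne0$ by completeness. Hence $F(\eta)=0$.
\end{proof}

\section{Stable sampling in irreducible schemes}\label{sec:suff}

\begin{prop}\label{prop:suff}
In Theorem~\ref{thm:main}, condition \textup{(a)} implies \textup{(b$'$)}.
\end{prop}

The idea is as follows. A function vanishing on $\Lambda_W$ forces certain auxiliary functions on $\hH$ to vanish on a slightly larger model set than the one prescribed. Repeating this step spreads their zeros over all of $\hH$.

\begin{proof}
Let $K$ and $W$ be as in (b$'$), and suppose that a nonzero $f\in\CS_K$ vanishes on $\Lambda_W$. Apply Fact~\ref{fact:psf} to $f\overline u$, where $u\in\hG$. The left-hand side vanishes term by term, so
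\begin{equation}\label{eq:key}
\sum_{(\chi,\eta)\in\cL_0}\widecheck f(\chi-u)P(\eta)=0\qquad(u\in\hG,\ P\in\CS_W).
\end{equation}

Choose an open set $W'$ and a compact zero neighborhood $U$ with $W'+U\subset W$ and $\theta(W')>\theta(K)$. Let $\Omega=\{\widecheck f\ne0\}\subset-K$, and let $d$ denote the distance to $\Omega$. For small $r>0$, the set $\{d\le2r\}$ is compact and has measure less than $\theta(W')$. The level sets of $d$ are disjoint, so we can fix such an $r$ for which $N=\{d=r\}$ is null.

Take $C$ from Proposition~\ref{prop:sep}. By compactness, $\{r\le d\le r+\delta\}\subset C$ for some $\delta\in(0,r)$. By Lemma~\ref{lem:aux}, the space
\[
\mathcal P=\{P\in\CS_{W'}:P=0\text{ on }\Sigma_{\{d<r\}}\}
\]
is nonzero.

We claim that every $P\in\mathcal P$ vanishes on $\Sigma_{\{d<r+\delta\}}$. Let $(\chi_0,\eta_0)\in\cL_0$ with $r\le d(\chi_0)<r+\delta$. Choose $u\in Q_{r+\delta}$ with $\chi_0-u\in\Omega$. Take $F$ from Proposition~\ref{prop:sep} for $\xi=\chi_0$. Then $P\cdot F(\cdot-\eta_0)\in\CS_W$, and \eqref{eq:key} gives
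\[
\sum_{(\chi,\eta)\in\cL_0}\widecheck f(\chi-u)\,P(\eta)\,F(\eta-\eta_0)=0 .
\]
If $d(\chi)\ge r+\delta$, the first factor vanishes. If $d(\chi)<r$, the second factor vanishes. In the remaining terms $\chi\in C$, so the third factor vanishes unless $(\chi,\eta)=(\chi_0,\eta_0)$. Hence $\widecheck f(\chi_0-u)P(\eta_0)=0$, and the claim follows.

By the claim, $\mathcal P$ is invariant under translation by the symmetric set $\Sigma_{Q_\delta}$. It is therefore invariant under the group generated by this set. The closure $S$ of that group is relatively dense in the non-compact group $\hH$, so it is non-compact. Since $\Sigma_{Q_\delta}\subset S$, Lemma~\ref{lem:subgroup} gives $S=\hH$. As $\Sigma_{\{d<r\}}$ is nonempty, every $P\in\mathcal P$ vanishes on a dense set. Thus $\mathcal P=\{0\}$, a contradiction.
\end{proof}

\section{Reducible schemes and proof of the main theorem}\label{sec:nec}

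\begin{lemma}\label{lem:obstr}
Let $A=G_0\times H_0$ be a rational product in a bare scheme, with $G_0$ non-compact. Let $W$ be relatively compact. Then the image $\Delta$ of $\Lambda_W$ in $G/G_0$ is uniformly discrete. If $\Delta\ne G/G_0$, then there are compact sets $K$ of arbitrarily small measure such that $\Lambda_W$ is not a set of uniqueness for $\PW_K$.
\end{lemma}

\begin{proof}
The first claim holds because $(\cL+A)/A$ is a lattice in $G/G_0\times H/H_0$. Let $x_0\in G/G_0$ lie outside $\Delta$, and put $\Delta'=\Delta\cup\{x_0\}$. Choose a zero neighborhood $B$ meeting $\Delta'-\Delta'$ only in $0$.

On $G/G_0$, take a square integrable $\varphi$ with compact spectrum and $\varphi(0)=1$. Then $M=\sup_x\sum_{\lambda\in\Delta'}|\varphi(\lambda-x)|^2$ is finite. Functions with Fourier transform in $C_c$ are dense in $C_0(G/G_0)$. So one of them, $\psi$, satisfies $\psi(0)=1$ and $|\psi|\le1/(2M)$ outside $B$. The matrix $((\varphi^2\psi)(\lambda-\lambda'))$ then differs from the identity on $\ell^1(\Delta')$ by an operator of norm at most $1/2$. Hence some $\ell^1$-combination of translates of $\varphi^2\psi$ equals $1$ at $x_0$ and vanishes on $\Delta$.

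Lift this combination to a function $f$ on $G$. It vanishes on $\Lambda_W$, and it is the inverse Fourier transform of a finite measure on a compact set $K_0\subset G_0^\perp$. As $G_0$ is non-compact, the subgroup $G_0^\perp$ is not open and hence is null. For any compact zero neighborhood $Q$, multiplying $f$ by a suitable element of $\PW_Q$ gives a nonzero function in $\PW_{K_0+Q}$ that vanishes on $\Lambda_W$. Finally, $\theta(K_0+Q)\to0$ as $Q$ shrinks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). This is Proposition~\ref{prop:suff}, since (b) and (b$'$) are equivalent.

(b)$\Rightarrow$(a). Let $A=G_0\times H_0$ be a rational product with $\cL\cap A\ne\{0\}$ and $\cL+A\ne G\times H$. We show that (b) fails.

Suppose first that $G_0$ is non-compact. As $\cL+A$ is closed, there are $x\in G$ and a compact set $W$ with nonempty interior such that $\{x\}\times W$ misses $\cL+A$. Then $x\notin\Lambda_W+G_0$, and Lemma~\ref{lem:obstr} contradicts (S).

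Suppose now that $G_0$ is compact, so that $G_0^\perp$ is open. Take a nonzero $(m,m^*)\in\cL\cap A$, and note that $m^*\ne0$. As $H$ is not discrete, there is a compact Riemann measurable zero neighborhood $W_1$ with $W_1\cap(W_1+m^*)=\varnothing$ and $2\theta(W_1)<\theta(G_0^\perp)$. As $\hG$ is not discrete, there is a compact $K\subset G_0^\perp$ with $\theta(W_1)<\theta(K)<2\theta(W_1)$. Put $W=W_1\cup(W_1+m^*)$, so that $\Lambda_W=\Lambda_{W_1}\cup(\Lambda_{W_1}+m)$. Every function in $\PW_K$ has period $m$. So (S) for $W$ would make $\Lambda_{W_1}$ stable sampling for $\PW_K$, contrary to Fact~\ref{fact:landau}.

The dual scheme also satisfies the hypotheses of the theorem, and it is irreducible exactly when the given scheme is. We may therefore use (a)$\Leftrightarrow$(b) for it.

(a)$\Rightarrow$(c). Let $\theta(\cl W)<\theta(\inn K)$. Choose a compact $K_1\subset K$ and a compact neighborhood $W'$ of $\cl W$ with $\theta(W')<\theta(\inn{K_1})$. By (b) for the dual scheme, $\Sigma_{K_1}$ is stable sampling for $\PW_{W'}$. By Fact~\ref{fact:dual}(i), the set $\Lambda_{\cl W}$ is stable interpolating for $\PW_{K_1}$. Hence $\Lambda_W$ is stable interpolating for $\PW_K$.

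(c)$\Rightarrow$(a). Let $W\subset H$ be compact, and let $Y\subset\hG$ be open and relatively compact with $\theta(W)<\theta(Y)$. Choose a compact $K\subset Y$ with $\theta(\inn K)>\theta(W)$. By (c) and Fact~\ref{fact:dual}(ii), the set $\Sigma_K\subset\Sigma_Y$ is a set of uniqueness for $\CS_W$. This is (b$'$) for the dual scheme, which is therefore irreducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rd}]
An irreducible scheme is complete by Lemma~\ref{lem:complete}, so Theorem~\ref{thm:main} applies. Otherwise let $A=G_0\times H_0$ violate Definition~\ref{def:irr}. We have $G_0\ne\{0\}$, since $\cL$ projects injectively to $\R^d$. We have $G_0\ne\R^d$, since otherwise the closed group $\cL+A$ would be dense. Thus $G_0$ is non-compact and $\R^d/G_0$ is not discrete. Lemma~\ref{lem:obstr} therefore applies to every window and gives the statement on sampling.

For interpolation, translate $\Lambda$ by a point of $\pi_G(\cL)$ so that its window is a zero neighborhood. Apply Fact~\ref{fact:landau} to the lattice $\cL\cap A$, with $H_0$ replaced by the closure of its projection. This shows that $\Lambda\cap G_0$ is relatively dense in $G_0$. Let $K=(G_0^\perp\cap B_R)+B_\varepsilon$, where $B_r$ is the closed ball of radius $r$ in $\R^d$. Restriction to $G_0$ maps $\PW_K$ into the Paley--Wiener space on $G_0$ whose spectrum is the image of $B_\varepsilon$ in $\R^d/G_0^\perp$. The measure of this image tends to zero with $\varepsilon$. Fix $\varepsilon$ small. Then Fact~\ref{fact:landau} on $G_0$ shows that $\Lambda$ is not stable interpolating for $\PW_K$, whatever the value of $R$. But $\theta(\inn K)\to\infty$ as $R\to\infty$, because $G_0^\perp\ne\{0\}$.
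\end{proof}

\section{Measurable windows and spectra}\label{sec:meas}

We now work under the hypotheses of Theorem~\ref{thm:meas}.

\subsection{A dimension function}

Let $X=(G\times H)/\cL$, which has measure one. For a coset $\omega\in X$ put $\Lambda_W(\omega)=\pi_G(\omega\cap(G\times W))$. We write $\omega+x$ for $\omega+(x,0)$.

A \emph{field} in $\PW_K$ is a measurable family of closed subspaces $M(\omega)\subset\PW_K$ such that $M(\omega+x)$ is the translate of $M(\omega)$ by $x$. Define
\[
m_\omega(x)=\sup\{|f(x)|^2:f\in M(\omega),\ \|f\|_2\le1\},\qquad \dim M=\int_Xm_\omega(0)\dd\omega .
\]
Let $k_x^K$ be the reproducing kernel of $\PW_K$ at $x$. Then $m_\omega(x)$ is the squared norm of the projection of $k^K_x$ to $M(\omega)$. So $\dim$ is additive on orthogonal sums. Moreover $m_\omega(x)=m_{\omega-x}(0)$. Hence $\dim M=0$ implies $M(\omega)=\{0\}$ for almost every $\omega$.

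Our main example is
\[
M_{W,K}(\omega)=\{f\in\PW_K:f=0\text{ on }\Lambda_W(\omega)\}.
\]
It is the orthogonal complement of countably many vectors that depend measurably on a representative of $\omega$, so it is measurable. Polar decompositions also preserve measurability, since the partial isometry of a bounded operator $T$ is the strong limit of $T(T^*T+\varepsilon)^{-1/2}$.

\begin{lemma}\label{lem:dim}
Let $M$ be a field in $\PW_K$. Then $\dim M\le\theta(E)$ in each of the following cases.
\begin{enumerate}
\item[(i)] The set $E\subset\hG$ has finite measure, and the orthogonal projection to $\PW_E$ is injective on every $M(\omega)$.
\item[(ii)] The set $K$ is compact, $E\subset H$ is a relatively compact Borel set, and restriction to $\Lambda_E(\omega)$ is injective on every $M(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases let $J_\omega$ be the isometry in the polar decomposition of the injective map, extended by zero on $M(\omega)^\perp$. These operators are equivariant under translations.

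(i) We have
\[
m_\omega(0)=\|J_\omega k_0^K\|_2^2=\int_G|\langle J_\omega k_0^K,k_x^E\rangle|^2\dd x=\int_G|\langle k_{-x}^K,J_{\omega-x}^*k_0^E\rangle|^2\dd x .
\]
Integrating over $X$ and using invariance of Haar measure gives $\dim M=\int_X\|J_\omega^*k_0^E\|_2^2\dd\omega\le\theta(E)$.

(ii) For $\lambda\in\Lambda_E(\omega)$ put $g_{\omega,\lambda}=J_\omega^*\delta_\lambda$. These functions have norm at most one, and $m_\omega(0)=\sum_\lambda|g_{\omega,\lambda}(0)|^2$. For $y\in E$ write $g_y=g_{(0,y)+\cL,\,0}$. If $(x,y)\in\omega$, then $g_{\omega,x}=g_y(\cdot-x)$ by equivariance. Weil's formula gives
\[
\dim M=\int_X\ \sum_{(x,y)\in\omega,\ y\in E}|g_y(-x)|^2\dd\omega=\int_E\|g_y\|_2^2\dd y\le\theta(E).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meas}}

\begin{proof}[Proof of (i)]
We may assume $\theta(K)>0$. Let $\varepsilon>0$. Choose a compact $K'\subset K$ with $0<\theta(K\setminus K')<\varepsilon$, so that $\theta(K')<\theta(W)$. By regularity there is an open relatively compact $W'$ with $\theta(W')>\theta(K')$ and $\theta(W'\setminus W)<\varepsilon$.

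Each $\Lambda_{W'}(\omega)$ is a translate of some $\Lambda_{W'+y}$. By Theorem~\ref{thm:main} it is a set of uniqueness for $\PW_{K'}$. Hence restriction to $\Lambda_{W'\setminus W}(\omega)$ is injective on $M_{W,K'}(\omega)$, and Lemma~\ref{lem:dim}(ii) gives $\dim M_{W,K'}<\varepsilon$.

The projection to $\PW_{K\setminus K'}$ is injective on $M_{W,K}(\omega)\ominus M_{W,K'}(\omega)$. So Lemma~\ref{lem:dim}(i) gives $\dim M_{W,K}<2\varepsilon$. As $\varepsilon$ was arbitrary, $M_{W,K}(\omega)=\{0\}$ for almost every $\omega$. This property is invariant under $\omega\mapsto\omega+x$. It therefore holds at $\omega=(0,-y)+\cL$ for almost every $y$, and there $\Lambda_W(\omega)=\Lambda_{W+y}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose an open set $W'$ with $\theta(W')>\theta(K)$ and a symmetric, open, relatively compact zero neighborhood $U$ with $W'+U+U\subset W$. Put $W''=W'+U$. For every $y_0$, the set $\Lambda_{W''+y_0}$ contains $\Lambda_{W'+y}$ for all $y\in y_0+U$. By (i) it is a set of uniqueness for $\PW_K$.

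Suppose that $g\ne0$. Take a nonzero continuous $\psi\in L^1(\hH)$ with $\psi^2\in\CS_U$, and put $\Psi_0(\chi,\eta)=g(\chi)\psi(\eta)^2$. For $w\in W''$, the inverse Fourier transform $\widecheck{\Psi_0}$ vanishes on the coset $\cL-(0,w)$. Indeed, consider the point $(x,y-w)$ with $(x,y)\in\cL$. Either $y-w\notin U$ and the transform of $\psi^2$ vanishes, or $y\in W$ and $\widecheck g(x)=0$.

The values of $\widecheck{\Psi_0}$ on a coset $z+\cL$ are the Fourier coefficients of the $\cL_0$-periodization of the product of $\Psi_0$ with the character $z$. Their vanishing is therefore preserved when $\Psi_0$ is multiplied by a bounded $\cL_0$-periodic function. In particular it is preserved for
\[
\Psi=\Psi_0\cdot\Bigl(1+\sum_{\gamma\in\cL_0}|\Psi_0(\cdot+\gamma)|\Bigr)^{-1}.
\]
The sum is finite almost everywhere, so $\Psi\ne0$. Moreover $|\Psi|\le|\Psi_0|^{1/2}=|g|^{1/2}|\psi|$.

Choose $y_0$ such that $f=\widecheck\Psi(\cdot,y_0)$ is nonzero. Then $|\widehat f|\le\|\psi\|_1|g|^{1/2}$, so $f\in\PW_K$. If $(x,y)\in\cL$ and $w=y-y_0\in W''$, then $(x,y_0)\in\cL-(0,w)$, and hence $f(x)=0$. So $f$ vanishes on $\Lambda_{W''+y_0}$, a contradiction. Completeness in $L^p(K)$ follows because the dual of $L^p(K)$ is contained in $L^1(K)$.
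\end{proof}

\end{document}
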